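\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HS}{\mathcal{HS}}
\newcommand{\wk}[1]{{:}#1{:}\,}

\begin{document}

\centerline{\bf Renormalized optimal transportation in the Wiener space}
\centerline{\bf and its breakdown for the $\Phi^4_3$ measure}

\vskip .1in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\vskip .1cm

{\small
We prove a Brenier theorem for measures at infinite Cameron--Martin transportation distance from the Gaussian measure $\gamma$. An approximate solution of the Monge--Amp\`ere equation with a Hilbert--Schmidt error defines a renormalized cost. This cost has a unique minimizer, which is an invertible mapping and the limit of the finite-dimensional optimal mappings. The theorem applies to the singular $\Phi^4$ measures on the three-dimensional torus with free covariance $(1-\Delta)^{-\alpha}$, $1<\alpha\le 9/8$, at every positive coupling. The condition $\alpha>1$ is sharp: for the $\Phi^4_3$ measure itself the optimal couplings converge to the independent coupling.
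}

\section{Introduction}

By Brenier's theorem, two absolutely continuous probability measures on $\R^d$ with finite second moments have exactly one coupling of minimal quadratic cost. It is given by an almost everywhere invertible gradient of a convex function (see \cite{Vill}).

In infinite dimensions the basic example is the standard Gaussian measure $\gamma$ on $\R^\infty$. The cost is measured in the norm $|\cdot|$ of the Cameron--Martin space $H=l^2$, which equals $+\infty$ outside $H$:
$$
W_2(\mu,\nu)^2=\inf_\pi\int|x-y|^2\,d\pi,
$$
where $\pi$ runs over the couplings (plans) of $\mu$ and $\nu$. Feyel and \"Ust\"unel \cite{FU} constructed the optimal mapping when $W_2(\gamma,\nu)<\infty$, in particular for $\nu$ of finite entropy; see also \cite{K04}. Bogachev and Kolesnikov \cite{BK} proved that finite Fisher information implies Sobolev regularity of the mapping from $\nu$ to $\gamma$ and the Monge--Amp\`ere equation.

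Many Gibbs measures satisfy none of these conditions. Kolesnikov and Zaev \cite[Problem 1.3]{KZ} asked when there is an optimal mapping although the cost is infinite. They obtained one for classes of measures having densities with respect to product measures, and for classes of exchangeable and stationary measures, where one can minimize the cost per coordinate. This paper treats the case where the cost is infinite because of an ultraviolet divergence, so that neither device is available. We give a general existence theorem and find exactly where convergence of the optimal mappings breaks down in the standard family of examples.

Let $\mathbb T^3=(\R/2\pi\mathbb Z)^3$ carry normalized Lebesgue measure; integrals with no indicated measure are over $\mathbb T^3$. Put $Q=(1-\Delta)^{-\alpha}$, and let $\{e_i\}$ be the real trigonometric orthonormal basis of the Sobolev space $H^\alpha$, ordered by frequency. Writing $y=\sum y_ie_i$, we identify $H$ with $H^\alpha$ and $\gamma$ with the Gaussian field of covariance $Q$. Fix a smooth nonincreasing function $\rho$ that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. Let $\rho_N$ be the Fourier multiplier $\rho(|\omega|/N)$, $\omega\in\mathbb Z^3$. For $\lambda>0$ define the probability measures
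$$
\nu_N={\rm const}\cdot e^{-V_N}\cdot\gamma,\qquad
V_N(y)=\frac\lambda4\int\wk{(\rho_Ny)^4}+\frac{m_N}2\int\wk{(\rho_Ny)^2},
$$
where colons denote Wick powers with respect to $\gamma$.

For $\alpha>1$ we take $m_N=0$. Then $\nu_N$ has a weak limit $\nu$, which is equivalent to $\gamma$ if $\alpha>9/8$ and singular otherwise \cite{LTW}, \cite{HKN}. For $\alpha=1$ and the usual counterterms $m_N=O(\log N)$, the measures $\nu_N$ converge weakly to the $\Phi^4_3$ measure, and each coordinate has uniformly bounded exponential moments \cite[Theorem 1]{BG1}.

The polynomial $V_N$ depends on finitely many coordinates. Let $T_N$ be the optimal mapping of $\gamma$ to $\nu_N$, that is, the Brenier mapping in these coordinates and the identity in the others. Let $\pi_N$ be the law of $(x,T_N(x))$ under $\gamma$.

\begin{theorem}\label{t1}
Let $1<\alpha\le9/8$ and $\lambda>0$. Every coupling of $\gamma$ and $\nu$ satisfies $|x-y|=\infty$ a.e. Nevertheless, the following assertions hold.

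{\rm(i)} The components of $T_N$ converge in $L^2(\gamma)$ to those of a mapping $T$, independent of $\rho$. It takes $\gamma$ to $\nu$ and has an a.e.\ inverse $R$.

{\rm(ii)} The law of $(x,T(x))$ is the unique coupling of $\gamma$ and $\nu$ minimizing the integral of
$$
c(x,y)=\sup_k\Bigl\{\langle x-S(y),k\rangle-\frac{|k|^2}2
-\frac\lambda{16}\int\bigl(6\,\wk{y^2}k^2+4yk^3+k^4\bigr)\Bigr\},
$$
where $S(y)=y+\frac\lambda4Q\,\wk{y^3}$ and $k$ runs over trigonometric polynomials. The minimum is finite, and $R-S\in L^1(\nu,H)$.

{\rm(iii)} Each $R_i$ has a Sobolev gradient in $L^2(\nu,H)$, and the matrix $(\partial_jR_i)$ is symmetric and nonnegative.
\end{theorem}

At the endpoint the conclusion is the opposite one.

\begin{theorem}\label{t2}
Let $\alpha=1$, $\lambda>0$, $m_N=O(\log N)$, and assume that $\sup_N\int y_i^2\,d\nu_N<\infty$ for every $i$. Then
\begin{equation}\label{rate}
0\le\int x_iy_i\,d\pi_N\le\frac{C_i}{\sqrt{\log N}},\qquad N\ge2.
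\end{equation}
If $\nu_N\to\nu$ weakly, then $\pi_N\to\gamma\otimes\nu$ weakly. In particular, the optimal couplings of the free field with the cutoff $\Phi^4_3$ measures converge to the independent coupling, and no subsequence of $\{T_N\}$ converges in measure.
\end{theorem}

Theorem \ref{t1} follows from Theorem \ref{general}, which applies to general polynomial interactions. Its main hypothesis replaces finite Fisher information by the existence of an approximate solution of the differentiated Monge--Amp\`ere equation. Theorem \ref{t2} is proved by testing the gradient $T_N(x)-x$ against one divergence-free vector field.

Several ideas come from earlier work. Kolesnikov and Zaev \cite{KZ} subtract the potentials of a product mapping from the cost, and recover the mapping from difference quotients. Our approximate potential is obtained by linearization, as in the matching problem \cite{AST}; a logarithmic obstruction for planar Poisson matchings was found in \cite{HMO}. Lemma \ref{stein} adapts the Stein kernel estimates of Ledoux, Nourdin and Peccati \cite{LNP}. Section 3 uses the variational method of Barashkov and Gubinelli \cite{BG1}, \cite{BG2}, applied to $\alpha>1$ in \cite{LTW}. The cubic observable in Section 5 is a variant of the one Hairer used to show that $\Phi^4_3$ is singular to its smooth shifts (see \cite{FP}).

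Sections 2 and 3 contain the estimates needed in the limit. The general theorem and Theorem \ref{t1} are proved in Section 4, and Theorem \ref{t2} in Section 5. We do not treat $\alpha<1$ or a pointwise determinant formula for $R$.

\section{Finite-dimensional estimates}

The first lemma shows that an almost optimal plan is close to the optimal mapping in each coordinate.

\begin{lemma}\label{stab}
Let $\mu,\mu'$ be probability measures on $\R^d$ with finite second moments. Assume that $\mu$ has a smooth positive density $p$ with $\int|\partial_ip|\,dx\le\beta$. Let $\nabla\Phi$ be the optimal mapping of $\mu$ to $\mu'$. If $(x,y)$ is a coupling with $\frac12\E|x-y|^2\le\frac12W_2(\mu,\mu')^2+\varepsilon$, then
$$
\E\,|\arctan y_i-\arctan\partial_i\Phi(x)|\le4\sqrt{\beta\varepsilon}.
$$
\end{lemma}

\begin{proof}
The variable $\eta=\Phi(x)+\Phi^*(y)-\langle x,y\rangle$ is nonnegative, and $\E\eta\le\varepsilon$ by duality. For $t>0$ we have $\Phi(x\pm te_i)\ge\Phi(x)\pm ty_i-\eta$. By convexity, both $y_i$ and $\partial_i\Phi(x)$ lie between $\partial_i\Phi(x-te_i)-\eta/t$ and $\partial_i\Phi(x+te_i)+\eta/t$, and for $\partial_i\Phi(x)$ the terms $\eta/t$ can be omitted. Hence the expectation in question is at most
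$$
\E\bigl[\arctan\partial_i\Phi(x+te_i)-\arctan\partial_i\Phi(x-te_i)\bigr]+\varepsilon/t\le4\beta t+\varepsilon/t,
$$
where we have moved the shifts to $p$. Now optimize in $t$.
\end{proof}

\begin{lemma}\label{stein}
Let $S$, $b_i$, $\tau_i$ be square integrable random elements of $\R^d$, $\R$, $\R^d$ such that
\begin{equation}\label{st}
\E[S_iF(S)-\partial_iF(S)]=\E[b_iF(S)+\langle\tau_i,\nabla F(S)\rangle]
\end{equation}
for $i\le d$ and $F\in C_b^\infty$. Put $\varepsilon_i=\E(b_i^2+|\tau_i|^2)$ and $\varepsilon=\sum\varepsilon_i$. Let $\mu$ be the law of $S$, let $\mu_t$ be its Ornstein--Uhlenbeck evolution, and let $\mu_t^m$ be the product of the projection of $\mu_t$ to $\R^m$ and the standard Gaussian measure in the other variables. Then
$$
W_2(\mu,\gamma)\le2\sqrt\varepsilon,\quad
W_2(\mu,\mu_t)\le\sqrt\varepsilon\arccos e^{-t},\quad
W_2(\mu_t,\mu_t^m)^2\le\frac{\sum_{i>m}\varepsilon_i}{e^{2t}-1}.
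$$
\end{lemma}

\begin{proof}
Let $a=e^{-t}$ and $S_t=aS+\sqrt{1-a^2}\,G$, where $G$ is an independent standard Gaussian vector. The law of $S_t$ is $\mu_t=g_t\cdot\gamma$. By (\ref{st}) and integration by parts in $G$,
$$
\E[S_{t,i}F(S_t)-\partial_iF(S_t)]
=\E\Bigl[\Bigl(ab_i+\frac{a^2\langle\tau_i,G\rangle}{\sqrt{1-a^2}}\Bigr)F(S_t)\Bigr].
$$
Thus $\partial_i\log g_t(S_t)$ is the conditional expectation of the factor in parentheses, and
$$
\int\frac{(\partial_ig_t)^2}{g_t}\,d\gamma\le\frac{\varepsilon_i}{e^{2t}-1}.
$$
The $W_2$-speed of $\mu_t$ is at most the square root of its Fisher information \cite{OV}. Integration in $t$ gives the first two bounds. The Talagrand and log-Sobolev inequalities give
\begin{equation}\label{tal}
W_2(g\cdot\gamma,\gamma)^2\le2\int g\log g\,d\gamma\le\int\frac{|\nabla g|^2}g\,d\gamma.
\end{equation}
Applying this conditionally on the first $m$ coordinates, we obtain the third bound.
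\end{proof}

\begin{corollary}\label{comp}
Let the measures $\mu_n$ on $\R^{d_n}$ be as in Lemma \ref{stein}, with errors $\varepsilon_{n,i}$. Extend them to $\R^\infty$ by standard Gaussian factors. Assume that $\mu_n\to\mu$ weakly, that each coordinate has bounded fourth moments, and that the series $\sum_i\varepsilon_{n,i}$ have bounded sums and converge uniformly in $n$. Then $W_2(\mu_n,\mu)\to0$.
\end{corollary}

\begin{proof}
Choosing first $t$ and then $m$, we make $W_2(\mu_n,\mu_{n,t}^m)$ uniformly small. For fixed $t,m$ the sequence $\mu_{n,t}^m$ converges in $W_2$, since this is a question about measures on $\R^m$. So $\{\mu_n\}$ is Cauchy in $W_2$. The claim follows from the weak lower semicontinuity of $W_2$.
\end{proof}

\section{Estimates for the cutoff measures}

Here $1\le\alpha\le9/8$. Constants implied by $\lesssim$ do not depend on the cutoffs, and $O(N^{a+})$ means $O(N^{a+\varepsilon})$ for every $\varepsilon>0$. We write $\|\cdot\|_p$ for the norm in $L^p(\mathbb T^3)$, $\CC^r$ for the Besov space $B^r_{\infty,\infty}$, and $\langle\omega\rangle=(1+|\omega|^2)^{1/2}$.

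We recall some standard facts (see \cite[Chapter 2]{BCD}). For $0<\sigma<1$ and $r>\sigma/2$, multiplication is bounded as a mapping
\begin{equation}\label{prod}
\CC^{-\sigma/2}\times\CC^r\to\CC^{-\sigma/2},\qquad
\CC^{-\sigma/2}\times H^{(3-\sigma)/2}\to\CC^{-\sigma}.
\end{equation}
In the second case the paraproducts are controlled by the embedding $H^{(3-\sigma)/2}\subset\CC^{-\sigma/2}$, and the resonant term lies in $H^{3/2-\sigma}\subset\CC^{-\sigma}$. Duality and interpolation give
$$
\Bigl|\int f\phi\Bigr|\lesssim\|f\|_{\CC^{-\sigma}}\|\phi\|_1^{1-\sigma}(\|\phi\|_1+\|\nabla\phi\|_1)^\sigma.
$$
Since $H^1\subset L^6$, it follows that
\begin{equation}\label{mult}
\|fk_1\cdots k_j\|_{H^{-1}}\lesssim\|f\|_{\CC^{-\sigma}}\|k_1\|_{H^1}\cdots\|k_j\|_{H^1},\qquad0\le j\le3.
\end{equation}
With $E=\|k\|_{H^1}^2+\|k\|_4^4$ we also get $|\int fk^2|\lesssim\|f\|_{\CC^{-\sigma}}E^{3/4}$ and $|\int gk^3|\lesssim\|g\|_{\CC^{-1/2}}E^{7/8}$. Hence, for every $\eta>0$,
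\begin{equation}\label{coer}
\Bigl|\int fk^2\Bigr|+\Bigl|\int gk^3\Bigr|\le\eta\bigl(|k|^2+\|k\|_4^4\bigr)
+C_\eta\bigl(\|f\|_{\CC^{-\sigma}}^4+\|g\|_{\CC^{-1/2}}^8\bigr).
\end{equation}

Let $X_t$ be a standard Brownian motion in $\R^\infty$, so that $X=X_1$ has law $\gamma$. Put
$$
Z_{N,t}=Q\rho_N\,\wk{(\rho_NX_t)^3},\qquad Y_N=-\lambda\int_0^1Z_{N,t}\,dt.
$$
The Wick power is taken with respect to the law of $X_t$, so $Z_{N,t}$ is a martingale. For $M\le N$ we set, suppressing the indices,
$$
w=\rho_MX,\quad Y'=\rho_MY_N,\quad u=w+Y',\quad z=\rho_MZ_{M,1},\quad D=\wk{u^3}-\wk{w^3},
$$
where Wick powers use the variance of $w$. If $y=X+Y_N+h$ and $k=\rho_Mh$, then
\begin{equation}\label{exp}
\begin{gathered}
\rho_My=u+k,\qquad\wk{(\rho_My)^2}=\wk{u^2}+2uk+k^2,\\
\wk{(\rho_My)^3}=\wk{w^3}+\vartheta,\qquad\vartheta=D+3\,\wk{u^2}k+3uk^2+k^3.
\end{gathered}
\end{equation}

\begin{lemma}\label{gauss}
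Let $\alpha>1$. There are $\sigma\in(3-2\alpha,1)$ and $r>\sigma/2$ such that the random elements
$$
\begin{gathered}
w,\ u,\ uz\in\CC^{-\sigma/2},\qquad\wk{w^2},\ \wk{u^2}\in\CC^{-\sigma},\qquad Y',\ z\in\CC^r,\\
\wk{w^2}Y',\ D,\ \wk{u^2}z\in H^{-1}
\end{gathered}
$$
have uniformly bounded moments of each order. They converge in every $L^p$, $p<\infty$, as $N\ge M\to\infty$, and the limits do not depend on $\rho$. If $\alpha=1$ and $\varepsilon>0$, then, for suitable $\sigma<1$ and $r>\sigma/2$, their $L^p$-norms are $O(N^\varepsilon)$.
\end{lemma}

\begin{proof}
Let $\alpha>1$, $s=3/2-\alpha$, $q(\omega)=\langle\omega\rangle^{-2\alpha}$, and let $q_j$ be the $j$th convolution power of $q$. We have $\langle\cdot\rangle^{-a}*\langle\cdot\rangle^{-b}\lesssim\langle\cdot\rangle^{3-a-b}$ for $a,b<3<a+b$. Therefore $q_j\lesssim\langle\omega\rangle^{2js-3}$ for $j\le3$.

A stationary field $f$ in a fixed Wiener chaos with $\E|\hat f(\omega)|^2\le K^2\langle\omega\rangle^{-3-2a}$ has $L^p$-norms $O(K)$ in $\CC^{a'}$ for all $a'<a$ and $p<\infty$ (see \cite{MWX}). This bounds $w$ and $\wk{w^2}$ if $\sigma>2s$. It bounds $\rho_MZ_{N,t}$ in $\CC^r$, uniformly in $t\le1$, if
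$$
r<2\alpha-3s=s+6(\alpha-1).
$$
So we can choose $2s<\sigma<1$ and $r>\sigma/2$. Each Fourier coefficient converges in $L^2$ by dominated convergence. The same criterion, applied to differences with a slightly smaller $a$, gives convergence of these fields.

By (\ref{prod}), the only product left to consider is $\wk{w^2}\rho_MZ_{N,t}$. All covariances and multipliers in it are bounded by $q$. By Wick's formula, its Fourier coefficient at $\omega$ has components in the fifth, third and first chaos. Up to constants, their variances are bounded by the values at $\omega$ of
\begin{equation}\label{wick}
q_2*(q^2q_3),\qquad q*(q_2^3),\qquad q\,q_3^2.
\end{equation}
The functions $q^2q_3\lesssim\langle\omega\rangle^{6-10\alpha}$ and $q_2^3\lesssim\langle\omega\rangle^{9-12\alpha}$ are summable. The functions $\langle\cdot\rangle^{-2}*q_2$, $\langle\cdot\rangle^{-2}*q$ and $q_3$ are bounded. Hence all three functions in (\ref{wick}) are summable against $\langle\omega\rangle^{-2}$. This gives the bound in $H^{-1}$. Convergence follows by dominated convergence, and higher moments by hypercontractivity.

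If $\alpha=1$, then $q\lesssim N^{2\delta}\langle\omega\rangle^{-2-2\delta}$ on the supports of the cutoffs. So the bounds proved for the exponent $1+\delta$ hold with an extra factor $N^{C\delta}$, where $C$ is absolute.
\end{proof}

The next proposition transfers Gaussian bounds to $\nu_N$.

\begin{proposition}\label{transfer}
There are numbers $C_N\ge1$, bounded if $\alpha>1$ and $O(N^{0+})$ if $\alpha=1$ and $m_N=O(\log N)$, such that every bounded Borel cylindrical function $F$ satisfies
\begin{equation}\label{var}
\log\int e^F\,d\nu_N\le C_N+\sup_h\E\bigl[F(X+Y_N+h)-|h|^2/4\bigr].
\end{equation}
The supremum is over square integrable random elements of $H$. Consequently, if $F\ge0$ is Borel and cylindrical, $j\ge1$, and $F(X+Y_N+h)\le\xi(1+|h|)^j$ for all $h\in H$ with a random variable $\xi$, then
\begin{equation}\label{tr}
\|F\|_{L^p(\nu_N)}\le C(p,j)\,C_N^j\,(\E\xi^2)^{1/2},\qquad p<\infty.
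\end{equation}
If $\alpha>1$, then $\nu_N$ converges weakly to a measure $\nu$.
\end{proposition}

\begin{proof}
The Bou\'e--Dupuis formula \cite{BD}, \cite{U} states that
$$
-\log\int e^{-f}\,d\gamma=\inf_\theta\E\Bigl[f\Bigl(X+\int_0^1\theta_t\,dt\Bigr)+\frac12\int_0^1|\theta_t|^2\,dt\Bigr]
$$
for cylindrical $f$ bounded below and of polynomial growth. Here $\theta$ runs over square integrable progressively measurable drifts. Take $f=F+V_N$ and write $\theta_t=-\lambda Z_{N,t}+v_t$, $h=\int_0^1v_t\,dt$. With $M=N$ we have
$$
V_N(X+Y_N+h)=V_N(X+Y_N)+\lambda\langle Z_{N,1},h\rangle+\mathcal E_N(\rho_Nh),
$$
$$
\mathcal E_N(k)=\int\Bigl[(\lambda D+m_Nu)k+\frac{3\lambda\,\wk{u^2}+m_N}2k^2+\lambda uk^3+\frac\lambda4k^4\Bigr].
$$
By the martingale property, $\lambda\E\langle Z_{N,1},h\rangle$ cancels the cross term in $\frac12\E\int_0^1|\theta_t|^2dt$. The terms without $v$ or $F$ cancel in the normalization. Thus $-\log\int e^{-F}d\nu_N=J_N(F)-J_N(0)$, where
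$$
J_N(F)=\inf_v\E\Bigl[F(X+Y_N+h)+\mathcal E_N(\rho_Nh)+\frac12\int_0^1|v_t|^2\,dt\Bigr].
$$
By (\ref{coer}) and Lemma \ref{gauss},
\begin{equation}\label{low}
\mathcal E_N(k)\ge\frac\lambda8\|k\|_4^4-\frac{|k|^2}4-\Xi_N,\qquad\E\,\Xi_N\le C_N,
\end{equation}
with $C_N$ as stated. Since $J_N(0)\le0$, we obtain (\ref{var}).

To prove (\ref{tr}), normalize $\E\xi^2=1$ and apply (\ref{var}) to truncations of $F^{1/j}$. Since $\xi^{1/j}(1+|h|)-|h|^2/4\le\xi^{1/j}+\xi^{2/j}$, we get $\nu_N(F^{1/j}>C_N+2+t)\le e^{-t}$, which suffices.

Let $\alpha>1$. By (\ref{tr}) the sequence $\nu_N$ is tight. Let $F$ be bounded, Lipschitz and cylindrical, and let $v$ be optimal for $J_N(F)$ up to $1/N$. By (\ref{low}), $\E(|h|^2+\|\rho_Nh\|_4^4)$ is bounded. For $N'\ge2N$ use the drift $\rho_Nv$ in $J_{N'}(F)$, and note that $\rho_{N'}\rho_N=\rho_N$. Applying (\ref{coer}) to $\mathcal E_{N'}-\mathcal E_N$, with $\eta$ arbitrarily small, and using Lemma \ref{gauss}, we find that
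$$
\sup_{N'\ge2N}J_{N'}(F)\le J_N(F)+o(1).
$$
So the bounded sequence $J_N(F)$ converges, and hence so does $\nu_N$.
\end{proof}

\begin{proposition}\label{infinite}
If $1<\alpha\le9/8$, then $y-x\notin H$ a.e.\ for every coupling of $\gamma$ and $\nu$.
\end{proposition}

\begin{proof}
Put $\kappa_M^2=\lambda^2\E|Z_{M,1}|^2=4\int V_M^2\,d\gamma$. The bound on $q_3$, and the contribution of frequencies of comparable size, give
$$
\kappa_M^2\asymp\sum_{|\omega|\le M}\langle\omega\rangle^{6-8\alpha}\to\infty,\qquad\E|Y'|^2\lesssim\kappa_M^2.
$$
Let $f=0$ or $f=Y_N$, where $N\ge M$. Expand the quartic and use Lemma \ref{gauss}, (\ref{prod}), (\ref{mult}) and the bound $|\int\wk{w^2}(Y')^2|\le\|\wk{w^2}Y'\|_{H^{-1}}|Y'|$. This gives
\begin{equation}\label{vm}
|V_M(X+f+h)-\lambda\langle Z_{M,1},f\rangle|\le\kappa_M\,\xi\,(1+|h|)^4,\qquad h\in H,
\end{equation}
with $\E\xi$ uniformly bounded. Let $E_M=\{|V_M|<\kappa_M^{3/2}\}$. The case $f=0$ shows that $\liminf\nu(E_M)\ge\pi(y-x\in H)$ for any coupling $\pi$. It remains to prove that $\nu(E_M)\to0$.

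The Gaussian polynomial $\zeta=\lambda\langle Z_{M,1},Y_N\rangle$ has degree $6$. Since $\rho_N\ge\rho_M$, we have $\E\langle Z_{M,1},Z_{N,t}\rangle\ge t^3\E|Z_{M,1}|^2$, so $|\E\zeta|\ge\kappa_M^2/4$. The Carbery--Wright inequality \cite{CW} gives $\mathbb P(|\zeta|\le\varepsilon\kappa_M^2)\lesssim\varepsilon^{1/6}$. Fix $t>0$. By (\ref{vm}), the probability that $X+Y_N+h\in E_M$ for some $|h|\le2\sqrt t$ tends to zero as $M\to\infty$, uniformly in $N\ge M$. Now (\ref{var}) with $F=tI_{E_M}$ yields $t+\log\nu_N(E_M)\le C+o(1)$. As $E_M$ is open, $\limsup\nu(E_M)\le e^{C-t}$, and $t$ is arbitrary.
\end{proof}

\section{Infinite dimensional case}

We first work in a general setting. Let $V_n$ be polynomials in the first $d_n$ coordinates, each bounded below, where $d_n\to\infty$. Assume that the probability measures $\nu_n={\rm const}\cdot e^{-V_n}\cdot\gamma$ converge weakly to $\nu$. Let $T_n$ be the optimal mapping of $\gamma$ to $\nu_n$, $R_n$ its inverse, and $\pi_n$ the optimal plan. The operator
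$$
\delta_nv=\langle y+\nabla V_n,v\rangle-{\rm div}\,v
$$
is adjoint to $\nabla$ with respect to $\nu_n$.

\begin{definition}
A sequence of continuous mappings $F_n$ from $\R^\infty$ to a Banach space is called fundamental if $\sup_{n\ge m}\|F_m\|_{L^4(\nu_n)}<\infty$ for each $m$ and
$$
\lim_{m\to\infty}\sup_{n\ge m}\|F_n-F_m\|_{L^4(\nu_n)}=0.
$$
\end{definition}

By weak convergence, such a sequence is Cauchy in $L^4(\nu)$; let $F$ be its limit. Suppose that random elements $y^n$ with laws $\nu_n$ converge in probability to $y$. Comparison with $F_m(y^n)$ and $F_m(y)$ shows that
\begin{equation}\label{fund}
F_n(y^n)\to F(y)\quad\hbox{in $L^p$ for all $p<4$.}
\end{equation}
By Skorokhod's representation we can also use this to prove convergence in law.

Let $P_n$ be a polynomial in the first $d_n$ coordinates. Let $A_n-I$ be a $d_n\times d_n$ matrix of such polynomials. Put
$$
\begin{gathered}
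S_n=y+\nabla P_n,\qquad\tau_n=(I+D^2P_n)A_n-I,\qquad b_{n,i}=S_{n,i}-\delta_n(A_ne_i),\\
B_n(y,k)=|k|^2/2+P_n(y+k)-P_n(y)-\langle\nabla P_n(y),k\rangle.
\end{gathered}
$$
The system $\tau_n=0$, $b_n=0$ is the differentiated Monge--Amp\`ere equation for a mapping of $\nu_n$ to $\gamma$. We assume the following; convexity of $B_n$ is not required.

\smallskip
(A) For each $i$ the sequences $y_i$, $\partial_iV_n$, $\partial_iP_n$ are fundamental.

(B) For some $\ell$, the sequence $y\mapsto B_n(y,\cdot)$ is fundamental in the space of continuous functions on $H$ with finite norm $\|B\|=\sup_k|B(k)|(1+|k|)^{-\ell}$. Moreover, $B_n(y,k)\ge|k|^2/4-G_n(y)$ with $\sup_n\|G_n\|_{L^2(\nu_n)}<\infty$.

(C) The series $\sum_i\int(b_{n,i}^2+|\tau_ne_i|^2)\,d\nu_n$ have bounded sums and converge uniformly in $n$. For each $j$, the same holds for $\sum_i\int\langle A_ne_i,e_j\rangle^2\,d\nu_n$.
\smallskip

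For $P_n=0$ and $A_n=I$ the first sum in (C) is the Fisher information of $\nu_n$. Let $S$ and $B$ be the limits of $S_n$ and $B_n$, and let $\beta_i$ be the limit of $y_i+\partial_iV_n$. The renormalized cost is
$$
c(x,y)=\sup_k\{\langle x-S(y),k\rangle-B(y,k)\},
$$
where $k$ runs over finitely supported vectors (rational ones suffice). Define $c_n$ in the same way from $S_n$ and $B_n$.

\begin{theorem}\label{general}
Under {\rm(A)--(C)}, the infimum $\mathcal K$ of $\int c\,d\pi$ over couplings of $\gamma$ and $\nu$ is finite and is attained at exactly one plan. This plan is given by an a.e.\ invertible mapping $T$, and $T_{n,i}\to T_i$ in $L^2(\gamma)$ for all $i$. The inverse $R$ satisfies $R-S\in L^1(\nu,H)$ and
\begin{equation}\label{sob}
\int|\nabla R_i|^2\,d\nu\le\int\beta_i^2\,d\nu.
\end{equation}
The matrix $(\partial_jR_i)$ is symmetric and nonnegative.
\end{theorem}

Here $\nabla R_i$ is defined by $\int\langle\nabla R_i,v\rangle\,d\nu=\int R_i(\langle\beta,v\rangle-{\rm div}\,v)\,d\nu$ for cylindrical fields $v$ of class $C_b^\infty$ with finitely many components. The main step is to couple $\nu_n$ and $\nu$ so that $S_n$ approaches $S$ in the norm of $H$.

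\begin{lemma}\label{couple}
There are couplings $(y^n,y)$ of $\nu_n$ and $\nu$ such that $y_i^n-y_i\to0$ in probability for all $i$ and $\E|S_n(y^n)-S(y)|^2\to0$. In addition, the distances $W_2(\nu_n\circ S_n^{-1},\gamma)$ are bounded, and $W_2(\nu\circ S^{-1},\gamma)<\infty$.
\end{lemma}

\begin{proof}
Let $f\in C_b^\infty(\R^m)$, $\inf f>0$, and $d_n\ge m$. Integrate $\delta_n(A_ne_i)$ against $f\cdot F(S_n)$. We find that under the normalized measure $f\cdot\nu_n$ the vector $S_n$ satisfies (\ref{st}) with the errors
$$
b_{n,i}+\langle\nabla\log f,A_ne_i\rangle\quad\hbox{and}\quad\tau_ne_i.
$$
By (A), (C), Lemma \ref{stein} and Corollary \ref{comp}, its laws are at bounded distance from $\gamma$. They converge in $W_2$ to the law of $S$ under the normalized measure $f\cdot\nu$. Taking $f=1$ proves the last assertion.

Fix $m$ and $\varepsilon\in(0,1)$. Choose a smooth partition of unity $\zeta_0,\dots,\zeta_J$ on $\R^m$ such that $\int\zeta_0\,d\nu\le\varepsilon$ and the supports of $\zeta_1,\dots,\zeta_J$ have diameter at most $\varepsilon$. Put $f_a=(1-\varepsilon)\zeta_a+\varepsilon/(J+1)$. Take random labels $a_n$ and $a$ with distributions $(\int f_j\,d\nu_n)_j$ and $(\int f_j\,d\nu)_j$, such that $\mathbb P(a_n\ne a)\to0$.

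Given the labels, let $y^n$ and $y$ have the normalized laws $f_{a_n}\cdot\nu_n$ and $f_a\cdot\nu$. By disintegration we can couple them so that the pair $(S_n(y^n),S(y))$ is $W_2$-optimal. The first paragraph gives $\E|S_n(y^n)-S(y)|^2\to0$. The events $\zeta_a(y)=0$, $\zeta_{a_n}(y^n)=0$ and $a=0$ have total probability at most $4\varepsilon$. So the first $m$ coordinates of $y^n$ and $y$ differ by at most $\varepsilon$ with probability at least $1-4\varepsilon-o(1)$. A diagonal choice of $m$ and $\varepsilon$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $G(y)=\sup_k(|k|^2/4-B(y,k))$. Applying (\ref{fund}) to finite sets of vectors $k$ and using (B), we see that $G\in L^2(\nu)$. With $h=x-S(y)$ we have
\begin{equation}\label{cb}
\max\{0,|h|-2^\ell\|B(y,\cdot)\|\}\le c(x,y)\le|h|^2+G(y),
\end{equation}
and similarly for $c_n$. By Lemma \ref{couple}, $\mathcal K$ is finite, and the corresponding infima $\mathcal K_n$ for $c_n$, $\gamma$, $\nu_n$ are bounded. Completing the square gives
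$$
c_n(x,y)=\frac{|x-y|^2}2+P_n(y)+P_n^c(x),\qquad P_n^c(x)=\sup_k\Bigl\{-\frac{|k|^2}2-P_n(x+k)\Bigr\}.
$$
Since $P_n^c\ge-P_n$ and $\mathcal K_n<\infty$, we have $P_n^c\in L^1(\gamma)$. Hence every coupling $\pi$ of $\gamma$ and $\nu_n$ satisfies
\begin{equation}\label{excess}
\int c_n\,d\pi-\mathcal K_n=\frac12\int|x-y|^2\,d\pi-\frac12W_2(\gamma,\nu_n)^2.
\end{equation}

{\it Lower bound.} Take a subsequence along which $\mathcal K_n$ tends to its lower limit and $\pi_n$ converges weakly to a plan $\pi^*$. Restrict the suprema defining $c_n$ and $c$ to a finite set of vectors containing $0$. The integrals of these maxima converge by (\ref{fund}). Monotone convergence then gives
\begin{equation}\label{liminf}
\mathcal K\le\int c\,d\pi^*\le\liminf_n\mathcal K_n.
\end{equation}

{\it Upper bound.} Let $(x,y)$ have law $\pi$, a coupling of $\gamma$ and $\nu$. Sample $y^n$ as in Lemma \ref{couple}, conditionally independently of $x$ given $y$. We claim that
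\begin{equation}\label{rec}
\E\,c_n(x,y^n)\to\int c\,d\pi\qquad\hbox{if }h\in L^2(\pi,H).
\end{equation}
Indeed, $x-S_n(y^n)\to h$ in $L^2$ with values in $H$, and $B_n(y^n,\cdot)\to B(y,\cdot)$ uniformly on balls, in probability. The supremum defining $c$ can be restricted to $|k|\le4|h|+2\sqrt G$. The corresponding radii for $c_n$ are bounded in probability. Thus $c_n(x,y^n)\to c(x,y)$ in probability, and (\ref{cb}) gives uniform integrability.

Now let $\pi$ be any plan of finite cost, so that $h\in L^1(\pi,H)$. We construct plans $\pi^r$ such that
\begin{equation}\label{trunc}
h\in L^2(\pi^r,H),\qquad\|\pi^r-\pi\|_{\rm TV}\to0,\qquad\int c\,d\pi^r\to\int c\,d\pi
\end{equation}
as $r\to\infty$. The restriction $\pi'$ of $\pi$ to $\{|h|>r\}$ has mass $\varepsilon\to0$, which we may assume positive. Its marginals are $f\cdot\gamma$ and $g\cdot\nu$ with $f,g\le1$. Fix a plan $\pi^0$ with $h\in L^2(\pi^0,H)$. The first marginal of $g(y)\cdot\pi^0$ is $f'\cdot\gamma$ with $f'\le1$.

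By the first inequality in (\ref{tal}), which also holds on $\R^\infty$, the measures $f\cdot\gamma$ and $f'\cdot\gamma$ can be coupled at quadratic cost at most $8\varepsilon\log(1/\varepsilon)$. Gluing gives a measure $\pi''$ with the marginals of $\pi'$ such that
$$
\int|h|^2\,d\pi''\le16\varepsilon\log(1/\varepsilon)+2\int g(y)|h|^2\,d\pi^0\to0.
$$
By (\ref{cb}), $\pi^r=\pi-\pi'+\pi''$ satisfies (\ref{trunc}). It follows from (\ref{liminf})--(\ref{trunc}) that $\mathcal K_n\to\mathcal K$ and that $\pi^*$ is optimal.

{\it The mappings.} Let $\pi$ be any optimal plan, and first sample $(x,y,y^n)$ from $\pi^r$ as above. The excess (\ref{excess}) of $(x,y^n)$ tends to $\eta_r=\int c\,d\pi^r-\mathcal K$. Apply Lemma \ref{stab} on $\R^{d_n}$ in both directions. For $\nu_n$ its constant is $\int|y_i+\partial_iV_n|\,d\nu_n$, which is bounded by (A). We find that the upper limit of
\begin{equation}\label{both}
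\E|\arctan y_i^n-\arctan T_{n,i}(x)|+\E|\arctan x_i-\arctan R_{n,i}(y^n)|
\end{equation}
is at most $C_i\sqrt{\eta_r}$. The integrands are bounded and $\eta_r\to0$. So by (\ref{trunc}) the quantity (\ref{both}) tends to zero when we sample from $\pi$ itself.

Thus $T_{n,i}(x)\to y_i$ in $\pi$-measure for every optimal $\pi$. This proves uniqueness and shows that $y=T(x)$ a.e. The fourth moment bound gives convergence in $L^2$. Next, the conditional expectation of $\arctan R_{n,i}(y^n)$ given $(x,y)$ depends only on $y$, and it tends to $\arctan x_i$ in $L^1$. Hence $x=R(y)$ a.e.\ for a measurable mapping $R$. By (\ref{cb}), $R-S\in L^1(\nu,H)$.

{\it Regularity.} We use Kolesnikov's inequality (\cite{K10}; see \cite[Remark 2.9]{BK}). Let $e^{-V}dx$ be a smooth probability density on $\R^d$ with finite second moment and finite Fisher information. Then its optimal mapping $\nabla\Phi$ to the standard Gaussian measure has Sobolev components, and
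$$
\int|\nabla\partial_i\Phi|^2e^{-V}dx\le\int(\partial_iV)^2e^{-V}dx.
$$
For a test field $v$ this gives
$$
\Bigl|\int R_{n,i}\,\delta_nv\,d\nu_n\Bigr|\le\|y_i+\partial_iV_n\|_{L^2(\nu_n)}\|v\|_{L^2(\nu_n,H)}.
$$
The standard Gaussian variables $R_{n,i}(y^n)$ tend to $R_i(y)$ in probability, hence in $L^2$. By (\ref{fund}) we can pass to the limit, and the Riesz theorem gives (\ref{sob}). Symmetry and nonnegativity pass to the limit by testing with $v=fe_j$, $f\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The first assertion is Proposition \ref{infinite}. We apply Theorem \ref{general} with
$$
P_N=V_N/4,\qquad K_N=D^2P_N,\qquad A_N=I-K_N.
$$
Since $\partial_iP_N$ belongs to the third chaos, $\delta_N(K_Ne_i)=3\partial_iP_N+\langle\nabla V_N,K_Ne_i\rangle$. The first order terms cancel, and we are left with
$$
\tau_N=-K_N^2,\qquad b_N=K_N\nabla V_N.
$$

Take $\sigma$ from Lemma \ref{gauss}. Since $1<(3-\sigma)/2<\alpha$, the operators $\rho_M\colon H\to H^{(3-\sigma)/2}$ converge in norm. Let $F_M(y)$ be one of
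$$
\rho_My\in\CC^{-\sigma/2},\qquad\wk{(\rho_My)^2}\in\CC^{-\sigma},\qquad\partial_iV_M(y)\in\R.
$$
By (\ref{prod}), (\ref{mult}), (\ref{exp}) and Lemma \ref{gauss}, the norms of $F_M$ and of $F_N-F_M$ at $X+Y_N+h$ are at most $\xi(1+|h|)^3$. In the first case $\E\xi^2$ is bounded, and in the second it tends to zero as $N\ge M\to\infty$. By (\ref{tr}) these sequences are fundamental. This proves (A) and defines $\wk{y^2}$ and $\wk{y^3}$ under $\nu$. Next,
$$
B_N(y,k)=\frac{|k|^2}2+\frac\lambda{16}\int\bigl(6\,\wk{(\rho_Ny)^2}(\rho_Nk)^2+4(\rho_Ny)(\rho_Nk)^3+(\rho_Nk)^4\bigr).
$$
So (B), with $\ell=4$, follows from (\ref{mult}), (\ref{coer}) and (\ref{tr}).

Let $\Lambda=(1-\Delta)^{1/2}$. For (C) it suffices to bound the moments under $\nu_N$ of $|\Lambda^{\alpha-1}b_N|$ and of the Schatten norm $\|\Lambda^{\alpha-1}K_N\|_{S_4}$. Indeed, $\Lambda^{\alpha-1}$ is diagonal with eigenvalues tending to infinity, and $\|K_N^2\Lambda^{\alpha-1}\|_{\HS}\le\|\Lambda^{\alpha-1}K_N\|_{S_4}^2$.

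Put $f=\wk{(\rho_Ny)^2}$. Then $K_N=\frac{3\lambda}4Q\rho_Nf\rho_N$, so
$$
|\Lambda^{\alpha-1}b_N|\lesssim\bigl\|f\cdot Q\rho_N^2\,\wk{(\rho_Ny)^3}\bigr\|_{H^{-1}}.
$$
At $y=X+Y_N+h$ the product on the right equals, by (\ref{exp}),
$$
\wk{u^2}z+2(uz)k+zk^2+f\cdot Q\rho_N^2\vartheta.
$$
Since $Q$ maps $H^{-1}$ to $H^1$, Lemma \ref{gauss} and (\ref{mult}) bound its norm by $\xi(1+|h|)^5$ with bounded $\E\xi^2$. So (\ref{tr}) applies.

The operator $\Lambda^{\alpha-1}K_N$ is unitarily equivalent to $\frac{3\lambda}4\Lambda^{-1}\rho_Nf\rho_N\Lambda^{-\alpha}$ on $L^2(\mathbb T^3)$. A block of multiplication by $f$ between dyadic frequency shells of radii $2^j\ge2^l$ has norm $\lesssim2^{\sigma j}\|f\|_{\CC^{-\sigma}}$ and rank $\lesssim2^{3l}$. Therefore
$$
\|\Lambda^{\alpha-1}K_N\|_{S_4}\lesssim\|f\|_{\CC^{-\sigma}}\sum_{j\ge l\ge0}2^{(\sigma-1)j-l/4}\lesssim\|f\|_{\CC^{-\sigma}},
$$
and (C) follows.

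Finally, the convergence of $\nu_N$ and the verification of (A)--(C) remain valid if we alternate between two cutoff profiles along the sequence. Hence $\nu$ and $T$ do not depend on $\rho$.
\end{proof}

\section{The critical case}

We assume the hypotheses of Theorem \ref{t2}. Fix $i$, let $e=e_i$ have frequencies $\pm\omega_0$, and let $N$ be large. Put
$$
L=N^{9/10},\qquad\chi=\rho_{N/2}-\rho_L,\qquad U(y)=\int e\,\wk{(\chi y)^3}.
$$
The symbol of $\chi$ takes values in $[0,1]$, vanishes for $|\omega|\le L/2$, and equals $1$ for $L\le|\omega|\le N/4$. Also $\rho_N\chi=\chi$. In every $L^p(\mathbb T^3)$, $1\le p\le\infty$, the operator $\chi$ has norm $O(1)$, and dyadic decomposition shows that $Q\chi$ has norm $O(L^{-2})$. The polynomial $U$ belongs to the third chaos, and $\partial_iU=0$.

Now $q=\langle\omega\rangle^{-2}$ and $q_2\lesssim\langle\omega\rangle^{-1}$. The third convolution power of $qI_{\{|\omega|\le N\}}$ is $O(\log N)$. Hence
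\begin{equation}\label{unorm}
\int\bigl(U^2+|\nabla U|^2+\|D^2U\|_{\HS}^2\bigr)\,d\gamma=10\int U^2\,d\gamma\lesssim\log N.
\end{equation}
Moreover,
\begin{equation}\label{an}
a_N:=18\lambda\,q(\omega_0)\sum_{\omega_1+\omega_2+\omega_3=\omega_0}\ \prod_{j=1}^3\chi(\omega_j)q(\omega_j)\gtrsim\log N.
\end{equation}
Indeed, for each dyadic $r$ between $CL$ and $N/C$, the triples with all $|\omega_j|\asymp r$ contribute at least a positive constant.

Let $\Gamma(y)=\sqrt N+\|\rho_Ny\|_\infty$. The Wick constants are $O(N)$, hence $O(\Gamma^2)$. All $L^p$-norms of $\Gamma(X)$ are $O(N^{1/2+})$, by Lemma \ref{gauss} and Bernstein's inequality. The same holds for $|Z_{N,1}|$ and $|Y_N|$, since $\E|Z_{N,t}|^2\lesssim N\log N$. We also have $\|\rho_Nh\|_\infty\lesssim\sqrt N|h|$. Therefore (\ref{exp}), (\ref{tr}) and (\ref{tal}) give
\begin{equation}\label{crude}
\|\Gamma\|_{L^p(\nu_N)}=O(N^{1/2+}),\qquad W_2(\gamma,\nu_N)^2\le\int|\nabla V_N|^2\,d\nu_N=O(N^{1+}).
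\end{equation}

\begin{lemma}\label{anom}
The $L^2(\nu_N)$-norm of $\delta_N\nabla U-3U-a_Ny_i$ tends to zero.
\end{lemma}

\begin{proof}
We have $\delta_N\nabla U-3U=\langle\nabla U,\nabla V_N\rangle$. The mass term contributes at most $C|m_N|L^{-2}\Gamma^3$, which tends to zero in $L^2(\nu_N)$. It remains to estimate
$$
F(y)=3\lambda\int e\,\wk{(\chi y)^2}\,Q\chi\bigl(\wk{(\rho_Ny)^3}\bigr)-a_Ny_i.
$$
In Wick's formula for the first term, the six double contractions give exactly $a_Ny_i$. So $F$ has components only in the fifth and third chaos. As in (\ref{wick}), but keeping the restriction imposed by $\chi$, we get
$$
\int(F^2+|\nabla F|^2)\,d\gamma\lesssim\log N\sum_{|\omega|\ge L/2}\langle\omega\rangle^{-5}\lesssim L^{-2}\log N.
$$
The bounds on $\chi$ and $Q\chi$ in $L^1$, $L^2$ and $L^\infty$ give
$$
|\langle D^2F(y)k,k\rangle|\lesssim L^{-2}\Gamma(y)^3\|\rho_Nk\|_2^2.
$$
By Taylor's formula with $k=Y_N+h$,
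$$
|F(X+k)|\lesssim|F(X)|+|\nabla F(X)|\,|k|+L^{-2}\bigl(\Gamma(X)+\|\rho_Nk\|_\infty\bigr)^3\|\rho_Nk\|_2^2.
$$
The $L^p$-norms of $\|\rho_NY_N\|_\infty$ are $O(N^{0+})$ by Lemma \ref{gauss}. So the right side is at most $\xi(1+|h|)^5$, where
$$
(\E\xi^2)^{1/2}=O(L^{-1}N^{1/2+})+O(L^{-2}N^{3/2+})=O(N^{-3/10+}).
$$
Now apply (\ref{tr}).
\end{proof}

\begin{lemma}\label{taylor}
If $(x,y)$ has law $\pi_N$, then
$$
\E\,\bigl|x_i\bigl(U(y)-U(x)-\langle\nabla U(x),y-x\rangle\bigr)\bigr|\to0,\qquad
\int(\delta_N\nabla U)^2\,d\nu_N\lesssim\log N.
$$
\end{lemma}

\begin{proof}
Put $f=\chi(y-x)$ and $\bar\Gamma=\Gamma(x)+\Gamma(y)$. Then $\|f\|_\infty\lesssim\bar\Gamma$, and (\ref{crude}) gives
$$
\E\|f\|_2^2\lesssim L^{-2}\E|y-x|^2=O(N^{-4/5+}).
$$
Since $\nabla U(y)=3Q\chi(e\,\wk{(\chi y)^2})$, we have
$$
\begin{gathered}
|U(y)-U(x)-\langle\nabla U(x),y-x\rangle|\lesssim\bar\Gamma\|f\|_2^2,\\
|\nabla U(y)-\nabla U(x)|^2\lesssim L^{-2}\bar\Gamma^2\|f\|_2^2,\\
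\|D^2U(y)-D^2U(x)\|_{\HS}^2\lesssim\sum_\omega q_2(\omega)|\widehat{ef}(\omega)|^2\lesssim\|f\|_2^2.
\end{gathered}
$$
For each $\varepsilon>0$, the probability that $\bar\Gamma>N^{1/2+\varepsilon}$ or $|x_i|>N^\varepsilon$ decays faster than any power of $N$. By H\"older's inequality this event is negligible in all three bounds. So the first expectation in the lemma is $O(N^{-3/10+})$. The other two bounds and (\ref{unorm}) give
$$
\int\bigl(|\nabla U|^2+\|D^2U\|_{\HS}^2\bigr)\,d\nu_N\lesssim\log N.
$$
Integration by parts gives the Bochner identity
$$
\int(\delta_N\nabla U)^2\,d\nu_N=\int\bigl(\|D^2U\|_{\HS}^2+|\nabla U|^2+\langle D^2V_N\nabla U,\nabla U\rangle\bigr)\,d\nu_N.
$$
The last term is $\lesssim\Gamma^2\|\nabla U\|_2^2\lesssim L^{-4}\Gamma^6$, whose integral tends to zero by (\ref{crude}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $(x,y)$ have law $\pi_N$. Since $\partial_iU=0$, we have $\E\,x_iU(x)=0$. Lemmas \ref{anom} and \ref{taylor} therefore give
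\begin{equation}\label{main}
\begin{aligned}
a_N\E\,x_iy_i&=-3\,\E\,x_iU(y)+O(\sqrt{\log N})\\
&=-3\,\E\,x_i\langle\nabla U(x),y-x\rangle+O(\sqrt{\log N}).
\end{aligned}
\end{equation}
Now we use that $y=\nabla\Phi_N(x)$ for a convex function $\Phi_N$ of the variables on which $V_N$ depends. In particular, $y-x$ is the gradient of a function of the Gaussian Sobolev class $W^{2,1}(\gamma)$. Consider the polynomial vector field
$$
v=x_i\nabla U-3Ue_i.
$$
As $U$ belongs to the third chaos and $\partial_iU=0$, we have $\langle x,v\rangle-{\rm div}\,v=0$. Hence $v$ is orthogonal to gradients in $L^2(\gamma,H)$, and so
$$
\E\,x_i\langle\nabla U(x),y-x\rangle=3\,\E\,U(x)y_i=O(\sqrt{\log N})
$$
by (\ref{unorm}) and the bound on $\E y_i^2$. Together with (\ref{an}) and (\ref{main}), this proves the upper bound in (\ref{rate}).

The distributional Hessian of $\Phi_N$ is a nonnegative matrix of measures, and $\E\,x_iy_i$ is the integral of the Gaussian density against $\partial_i^2\Phi_N$. This gives the lower bound. We also have $|\partial_i\partial_j\Phi_N|\le\frac12(\partial_i^2\Phi_N+\partial_j^2\Phi_N)$. Fix $m$ and apply the Gaussian $L^1$-Poincar\'e inequality for functions of bounded variation in the variables $x_1,\dots,x_m$. For $j\le m$ we obtain
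$$
\E\,\bigl|y_j-\E(y_j\mid x_{m+1},x_{m+2},\dots)\bigr|\le C(m)\sum_{i\le m}\E\,x_iy_i\to0.
$$
These conditional expectations are jointly independent of $(x_1,\dots,x_m)$. Hence $(x_1,\dots,x_m)$ and $(y_1,\dots,y_m)$ are independent under every weak limit point of $\pi_N$. Since $m$ is arbitrary, $\nu_N\to\nu$ implies $\pi_N\to\gamma\otimes\nu$. The $\Phi^4_3$ measure is not a point mass, so in that case the limit is not carried by a graph, and no subsequence of $\{T_N\}$ converges in measure.
\end{proof}

\end{document}
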